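\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\mX}{\mathcal X}
\newcommand{\mT}{\mathcal T}
\newcommand{\mE}{\mathcal E}
\newcommand{\KC}{K_{\mathbb C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Isom}{Isom}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Refined plurisuperharmonicity of reciprocal energy]{Refined plurisuperharmonicity of reciprocal energy function on Teichm\"uller space and K\"ahler families}
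\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be the least energy of maps in a fixed homotopy class from a varying Riemann surface to a complete manifold $N$. Kim, Wan and Zhang showed that $E^{-1}$ is plurisuperharmonic if $N$ has non-positive Hermitian sectional curvature and harmonic maps exist and are unique. We strengthen this in three ways. First, we remove existence and uniqueness, allow K\"ahler fibers of any dimension, and prove for K\"ahler targets that $\log(E''/E')$ is plurisubharmonic, where $E'\geq E''$ are the partial energies. Second, if the Hermitian curvature is at most $-\kappa<0$, or if $N$ is locally symmetric of rank one, then $(E-c)^{-1}$ is plurisuperharmonic for an explicit constant $c$, which is positive whenever $\inf E>0$. Third, for covering maps between surfaces, $E^{-1}$ is strictly plurisuperharmonic for every smooth target metric, with no curvature assumption. We also show that the exponent $-1$ and the function $\log(E''/E')$ are optimal.
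\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The energy of harmonic maps is a basic source of plurisubharmonic functions on the Teichm\"uller space $\mT$ of a closed oriented surface $\Sigma$ of genus $g\geq2$. Tromba \cite{Tromba} treated homotopy equivalences to a negatively curved surface, and Toledo \cite{Toledo} treated targets with Hermitian sectional curvature $\KC\leq0$. Under Toledo's hypotheses, which include existence and uniqueness of the harmonic maps, Kim, Wan and Zhang \cite[Theorem 0.1]{KWZ} proved the stronger fact that $E^{-1}$ is plurisuperharmonic, that is,
\begin{equation}\label{KWZ}
E\,\ii\p\bar\p E\geq 2\ii\,\p E\wedge\bar\p E .
\end{equation}
Related results for extremal length are due to Miyachi \cite{Miyachi}. Later work went in two directions. The plurisubharmonicity of $E$ was extended to K\"ahler--Einstein fibers by Cao, Sun, Yau and Zhang \cite{CSYZ}, and to smooth families of pluriharmonic maps on polarized manifolds by Huang \cite{Huang}. For symmetric targets, the kernel of $\p\bar\p E$ was studied by Slegers \cite{Slegers}, To\v{s}i\'c \cite{Tosic}, Collier, Toulisse and Wentworth \cite{CTW}, and Hitchin \cite{Hitchin}. The purpose of this paper is to improve the inequality \eqref{KWZ} itself, by lowering the factor $E$ on its left side, and to weaken its hypotheses.

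By a \emph{K\"ahler family} we mean a proper holomorphic submersion $\pi:\mX\to B$, with connected base and connected $n$-dimensional fibers $\mX_z$, together with a closed real $(1,1)$-form $\omega$ which is positive on the fibers. The Teichm\"uller curve over $\mT$, with the curvature form of its relative canonical bundle, is the main example. Let $(N,h)$ be a complete simply connected manifold of non-positive curvature, and let $\rho:\pi_1(\mX)\to\Isom(N)$ be any homomorphism. Put
\[
E(z)=\inf\Big\{\frac12\int_{\mX_z}|df|^2\,dV\ :\ f:\widetilde{\mX_z}\to N\ \text{smooth and $\rho$-equivariant}\Big\}.
\]
Homotopy classes of maps to a quotient manifold of $N$ are a special case. The infimum need not be attained.

Let $\Omega=h(J\cdot,\cdot)$ be a parallel $\rho$-invariant two-form on $N$ with $\|J\|\leq1$. One may always take $\Omega=0$, and for a K\"ahler target with holomorphic action one may take the K\"ahler form. The number
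\[
T=\int_{\mX_z}f^*\Omega\wedge\frac{\omega^{n-1}}{(n-1)!}
\]
depends neither on $f$ nor on $z$, and $E\geq|T|$. We choose the sign of $\Omega$ so that $T\geq0$, and set
\[
F_T(s)=\frac1{2T}\log\frac{s-T}{s+T}\quad(T>0),\qquad F_0(s)=-\frac1s .
\]
Plurisubharmonic functions are allowed to be $-\infty$, even identically. Our first result is the following.

\begin{thm}\label{A}
If $\KC\leq0$, then for every K\"ahler family and every $\rho$ the function $F_T(E)$ is plurisubharmonic on $B$. In particular $E^{-1}$ is plurisuperharmonic.
\end{thm}

The theorem of Kim, Wan and Zhang is the case where $n=1$, $\Omega=0$, and the harmonic maps exist and are unique. For $T>0$, Theorem \ref{A} replaces the factor $E$ in \eqref{KWZ} by $E-T^2/E$. For a K\"ahler target, $2TF_T(E)=\log(E''/E')$, where $E'$ and $E''$ are the holomorphic and anti-holomorphic energies. This applies, for instance, to every representation into a Hermitian Lie group with non-zero Toledo invariant.

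A general target has no parallel two-form. Negative curvature then gives a gain of another kind, which does not decay as $E\to\infty$. From now on $B=\mT$ and $A=\inf_{\mT}E$.

\begin{thm}\label{B}
Let $\kappa>0$ and assume one of the following:
\begin{enumerate}
\item[(a)] $\KC\leq-\kappa$, in which case we put $\Lambda=\kappa$;
\item[(b)] $N$ is a symmetric space with sectional curvature at most $-\kappa$, in which case $\Lambda$ is the norm of its curvature operator.
\end{enumerate}
Then for every $\rho$ the function $(E-c)^{-1}$ is plurisuperharmonic on $\mT$, where
\[
c=\frac{(\kappa A)^4}{144\,\Lambda\,\big(4\pi(g-1)\big)^3}.
\]
If $A>0$, then $0<c<A$.
\end{thm}

Thus a positive constant can be subtracted from $E$ whenever $E$ is bounded away from zero. This holds, for example, for $\pi_1$-injective maps to compact quotients of $N$ \cite{SY}. The proof also shows that the hypotheses used in \cite{Toledo,KWZ} for the strict plurisubharmonicity of $E$ and $\log E$ give strictness for $E^{-1}$.

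\begin{cor}\label{Bcor}
If $\KC<0$ and there is an equivariant harmonic map on $\mX_{z_0}$ whose differential vanishes nowhere, then $E^{-1}$ is strictly plurisuperharmonic at $z_0$.
\end{cor}

In Tromba's setting the curvature hypothesis can be dropped altogether.

\begin{thm}\label{C}
Let $(Y,h)$ be a closed oriented surface with an arbitrary smooth metric, and let $u_0:\Sigma\to Y$ be an orientation-preserving covering. Let $E(z)$ be the least energy of maps $\mX_z\to Y$ homotopic to $u_0$, so that $A=\deg(u_0)\Area(Y,h)$. Then $E$ is smooth and strictly plurisubharmonic on $\mT$, and
\[
\sqrt{E^2-A^2}\;\ii\p\bar\p E\geq2\ii\,\p E\wedge\bar\p E .
\]
In particular $E^{-1}$ is strictly plurisuperharmonic.
\end{thm}

Our last result limits further improvements.

\begin{thm}\label{D}
\leavevmode
\begin{enumerate}
\item[(i)] Suppose that $\rho(\alpha)$ has positive translation length for some simple closed curve $\alpha$. If $p>1$ and $b$ is a constant with $E>b$ on $\mT$, then $(E-b)^{-p}$ is not plurisuperharmonic.
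\item[(ii)] For each $T>0$ there is an example with $N=\mathbb C$ and $A=T$ in which $F(E)$ is plurisubharmonic only if $F$ is a convex non-decreasing function of $F_T$ on $(T,\infty)$. In this example $(E-b)^{-1}$ is plurisuperharmonic for no $b\in(0,A)$.
\item[(iii)] For each $\epsilon\in(0,1)$ there are a closed four-manifold with sectional curvature in $[-4-\epsilon,-1+\epsilon]$, a genus $g$, and a homotopy class with unique harmonic maps, such that no strictly increasing function of $E$ is plurisubharmonic.
\end{enumerate}
\end{thm}

Sectional curvature in $[-4,-1]$ implies $\KC\leq0$ \cite{Hernandez,YZ}, so the pinching in (iii) is sharp. We do not claim that the value of $c$ in Theorem \ref{B} is optimal.

Let us describe the methods and their origin. We differentiate the energy as a fiber integral, following \cite{KWZ} and its combination with the Siu--Sampson identity in \cite{Huang}. For Theorem \ref{A} we apply this to maps that are harmonic on the total space, for a metric in which the base is very large, and we estimate the two partial energies separately. Their difference is constant, as observed by Lichnerowicz \cite{Lich} and, for families, in \cite{Huang}. For Theorem \ref{B} we integrate by parts so as to use the curvature term which is discarded in the proof of \eqref{KWZ}. We then bound the gain from below by an integral form of the decay of harmonic maps away from the zeros of the Hopf differential, a phenomenon due to Wolf \cite{Wolf} and Minsky \cite{Minsky}. For Theorem \ref{C} we split the target metric. This is an idea of Coron and H\'elein \cite{CH}, who used it to prove that harmonic diffeomorphisms minimize energy.

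Section \ref{sec1} collects notation and known facts. Section \ref{sec2} contains the variation formulas and the proof of Theorem \ref{A}. Theorem \ref{B} and Corollary \ref{Bcor} are proved in Section \ref{sec3}, Theorem \ref{C} in Section \ref{sec4}, and Theorem \ref{D} in Section \ref{sec5}.

\section{Preliminaries}\label{sec1}

\subsection{K\"ahler families over a disk}
Plurisubharmonicity can be tested on disks. We therefore fix a closed disk $D$, holomorphically embedded in $B$, with coordinate $z$. Then $\mX_D=\pi^{-1}(D)$ is a compact manifold with boundary, diffeomorphic to the product of a fiber with $D$.

Let $Z_0$ be the $(1,0)$ lift of $\p/\p z$ which is $\omega$-orthogonal to the fibers. Let $Z_1,\dots,Z_n$ be a local unitary vertical frame, and let $\vartheta^0=dz,\vartheta^1,\dots,\vartheta^n$ be the dual coframe. The indices $i,j$ run from $1$ to $n$, and $a,b,d$ from $0$ to $n$. For a constant $\lambda$ we have
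\begin{equation}\label{omega}
\omega_\lambda:=\omega+\lambda\ii\,dz\wedge d\bar z=\ii\Big(\gamma\,dz\wedge d\bar z+\sum_j\vartheta^j\wedge\bar\vartheta^j\Big),\qquad|\gamma-\lambda|\leq C_0,
\end{equation}
with $C_0$ independent of $\lambda$. We always take $\lambda>C_0$, so that $\omega_\lambda$ is a K\"ahler form on $\mX_D$. The frame and the metrics on the fibers do not depend on $\lambda$. We write $\omega^{[k]}=\omega_\lambda^k/k!$.

\subsection{Harmonic maps}
The metric $\la\cdot,\cdot\ra$ of $N$ is extended complex bilinearly, and $|X|^2=\la X,\bar X\ra$. On two-vectors we use
$\la X\wedge Y,Z\wedge W\ra=\la X,Z\ra\la Y,W\ra-\la X,W\ra\la Y,Z\ra$.
The curvature tensor and the curvature operator $\mathcal R$ are normalized by
\[
R(X,Y,Z,W)=-\la R(X,Y)Z,W\ra=\la\mathcal R(X\wedge Y),Z\wedge W\ra .
\]
The condition $\KC\leq-\kappa$ means that $R(X,Y,\bar X,\bar Y)\leq-\kappa|X\wedge Y|^2$ for all complex vectors $X,Y$.

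Equivariant maps are the sections of a flat bundle with contractible fiber $N$. Hence they exist on $\mX$, and any two on a fiber are homotopic. By Stokes' theorem $T$ is therefore constant. We use the following standard results.
\begin{itemize}
\item[(H1)] The energy is convex along geodesic homotopies. On a closed manifold an equivariant harmonic map minimizes the energy \cite{Hartman,KS}.
\item[(H2)] Let $w$ be a smooth equivariant map on a compact connected Riemannian manifold with non-empty boundary. The solution of the Dirichlet problem with the boundary values of $w$ exists, is smooth and harmonic in the interior, and has energy at most that of $w$ (\cite[\S2]{Corlette}, \cite[\S2.7]{KS}).
\item[(H3)] If $\rho$ fixes no point at infinity of $N$, then an equivariant harmonic map exists on every closed Riemannian domain \cite{Labourie}.
\item[(H4)] For any target, a harmonic map on $\mX_{z_0}$ at which the Hessian of the energy is positive definite extends to a smooth family of harmonic maps on the nearby fibers. This is the implicit function theorem; see \cite{EL}.
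\end{itemize}

\begin{lemma}\label{almost}
The function $E$ is continuous. For every $\delta>0$ there is a smooth equivariant map $w$ on $\mX_D$ whose restriction to each fiber $\mX_z$ has energy at most $E(z)+\delta$.
\end{lemma}

\begin{proof}
Trivialize the family smoothly. The ratio of the energies of a map on $\mX_z$ and on $\mX_{z_0}$ tends to $1$ as $z\to z_0$, uniformly in the map. So $E$ is continuous.

It follows that there are open sets $U_1,\dots,U_m$ covering $D$ and smooth equivariant maps $f_k$ whose energy on $\mX_z$ is at most $E(z)+\delta$ for $z\in U_k$. Choose smooth functions $\chi_k:D\to[0,1]$, supported in $U_k$, such that the sets $\{\chi_k=1\}$ cover $D$. Put $w_1=f_1$, and let $w_k$ be the point at parameter $\chi_k(z)$ on the geodesic from $w_{k-1}$ to $f_k$. These maps are smooth and equivariant. By (H1) and induction, $w_k$ satisfies the required bound over $\bigcup_{l\leq k}\{\chi_l=1\}$. Take $w=w_m$.
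\end{proof}

\section{Variations of energy on K\"ahler families}\label{sec2}

Let $u$ be any smooth equivariant map on the interior of $\mX_D$, and let $\mE(z)$ be the energy of its restriction to $\mX_z$. Set
\[
u_a=du(Z_a),\qquad u_{a\bar b}=\n du(Z_a,\bar Z_b),\qquad\tau=\sum_ju_{j\bar j},\qquad R_{ab}=R(u_a,u_b,\bar u_a,\bar u_b).
\]
Then $\overline{u_{a\bar b}}=u_{b\bar a}$, and $\tau$ is real. The map is harmonic on the fibers if and only if $\tau=0$. It is harmonic for $\omega_\lambda$ if and only if $u_{0\bar0}=-\gamma\tau$.

\subsection{The first variation}
The operators $\Pi_\pm=\frac12(1\mp\ii J)$ are parallel, Hermitian and non-negative. So $|X|_\pm^2=\la\Pi_\pm X,\bar X\ra$ defines two seminorms, with $|X|_+^2+|X|_-^2=|X|^2$. Consider the non-negative $(1,1)$-forms
\[
\theta_\pm=\ii\la\Pi_\pm\p u\wedge\bar\p u\ra,\qquad\theta=\theta_++\theta_- .
\]
Since $\theta_+-\theta_-$ is the $(1,1)$-part of $u^*\Omega$,
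\begin{equation}\label{partial}
\int_{\mX_z}\theta_\pm\wedge\omega^{[n-1]}=\int_{\mX_z}\sum_j|u_j|_\pm^2\,dV=\frac{\mE\pm T}2 .
\end{equation}
In particular $E\geq T$.

\begin{lemma}\label{first}
For both choices of sign,
\[
\frac12\mE_z=\int_{\mX_z}\Big(\sum_j\la\Pi_\pm u_j,u_{0\bar j}\ra-\la\Pi_\pm u_0,\tau\ra\Big)dV .
\]
\end{lemma}

\begin{proof}
Since $\n du$ is symmetric and $\Pi_\pm$ is parallel,
\[
\p\theta_\pm=\ii\sum_{a,b,d}\la\Pi_\pm u_a,u_{b\bar d}\ra\,\vartheta^b\wedge\vartheta^a\wedge\bar\vartheta^d .
\]
Apply $\p$ to \eqref{partial}, using that it commutes with fiber integration and that $\omega_\lambda$ is closed. Only the terms with $b=0$, $a=d=j$ and those with $a=0$, $b=d=j$ contribute. They give the two terms of the formula.
\end{proof}

\subsection{The second variation}

\begin{lemma}\label{second}
We have
\begin{multline*}
\mE_{z\bar z}=\int_{\mX_z}\Big(\gamma^{-1}|u_{0\bar0}|^2-\gamma^{-1}|u_{0\bar0}+\gamma\tau|^2\\
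+2\sum_j\big(|u_{0\bar j}|^2-R_{0j}\big)+\gamma\sum_{i,j}\big(|u_{i\bar j}|^2-R_{ij}\big)\Big)dV .
\end{multline*}
\end{lemma}

\begin{proof}
The identity of Siu and Sampson \cite{Siu,Sampson}, in the form \cite[(2.3)]{Huang}, holds for any smooth map. With components taken in a unitary frame it reads
\[
\ii\p\bar\p\theta\wedge\omega^{[n-1]}=\Big(\sum_{a,b}|u_{a\bar b}|^2-\Big|\sum_au_{a\bar a}\Big|^2-\sum_{a,b}R_{ab}\Big)\omega^{[n+1]} .
\]
Use the unitary frame $\gamma^{-1/2}Z_0,Z_1,\dots,Z_n$, note that $\omega^{[n+1]}=\gamma\ii\,dz\wedge d\bar z\wedge\omega^{[n]}$, and integrate along the fibers.
\end{proof}

We record the special case needed in later sections. Let $\mX$ be the Teichm\"uller curve, let $v$ be a holomorphic fiber coordinate, and put $dA=\ii\,dv\wedge d\bar v$. Write $Z_0=\p_z+a^v\p_v$ and $\mu=\p_{\bar v}a^v$. Then $\mu$ represents the Kodaira--Spencer class of $\p/\p z$, which is non-zero. Put
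\[
W=du(Z_0),\qquad\eta=\n du(Z_0,\p_{\bar v})=\n_{\bar v}W-\mu u_v .
\]
If $u$ is harmonic on the fibers, then $\mE=E$ by (H1). Lemmas \ref{first} and \ref{second} then reduce to the formulas of \cite{KWZ}:
\begin{equation}\label{curves}
E_z=\int_{\mX_z}\la u_v,\eta\ra\,dA,\qquad
\frac12E_{z\bar z}=\int_{\mX_z}\big(|\eta|^2-R(u_v,W,u_{\bar v},\bar W)\big)dA .
\end{equation}

\subsection{Plurisubharmonicity}
Assume that $\KC\leq0$. We first prove an inequality which is linear in the energy, and which therefore survives weak limits.

\begin{lemma}\label{linear}
Let $u$ be harmonic for $\omega_\lambda$, and put $H(z)=\int_{\mX_z}\gamma^{-1}|u_0|^2dV$. Then for all $\xi_+,\xi_-\in\mathbb C$,
\[
\operatorname{Re}\big((\xi_++\xi_-)\mE_z\big)\leq\frac12\mE_{z\bar z}+\sum_\pm|\xi_\pm|^2\Big(\frac{\mE\pm T}2+2H\Big).
\]
\end{lemma}

\begin{proof}
Since $u_{0\bar0}=-\gamma\tau$ and $R_{ab}\leq0$, Lemma \ref{second} gives
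\[
\frac12\mE_{z\bar z}\geq\int_{\mX_z}\Big(\sum_j|u_{j\bar0}|^2+\frac\gamma2|\tau|^2\Big)dV .
\]
We have $|\la\Pi_\pm u_j,u_{0\bar j}\ra|\leq|u_j|_\pm|u_{j\bar0}|_\pm$ and $|\la\Pi_\pm u_0,\tau\ra|\leq|u_0|\,|\tau|_\pm$. So Lemma \ref{first} gives
\[
\operatorname{Re}(\xi_\pm\mE_z)\leq\int_{\mX_z}\Big(\sum_j|u_{j\bar0}|_\pm^2+\frac\gamma2|\tau|_\pm^2\Big)dV+|\xi_\pm|^2\int_{\mX_z}\Big(\sum_j|u_j|_\pm^2+\frac2\gamma|u_0|^2\Big)dV .
\]
Add these two inequalities and use \eqref{partial}.
\end{proof}

\begin{thm}\label{weak}
For all $\xi_+,\xi_-\in\mathbb C$ we have, in the sense of distributions on the interior of $D$,
\begin{equation}\label{weakineq}
\operatorname{Re}\big((\xi_++\xi_-)E_z\big)\leq\frac12E_{z\bar z}+\sum_\pm|\xi_\pm|^2\,\frac{E\pm T}2 .
\end{equation}
\end{thm}

\begin{proof}
Fix $\delta>0$ and take $w$ from Lemma \ref{almost}. Let $u$ be the $\omega_\lambda$-harmonic map given by (H2). Integrals over $D$ are taken against $\ii\,dz\wedge d\bar z$. The total energy of $u$ is
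\[
\int_D\int_{\mX_z}\Big(\gamma^{-1}|u_0|^2+\sum_j|u_j|^2\Big)\gamma\,dV ,
\]
and it is at most that of $w$. By \eqref{omega},
\[
(\lambda-C_0)\int_D(H+\mE)\leq\int_D\int_{\mX_z}|dw(Z_0)|^2dV+(\lambda+C_0)\int_D(E+\delta).
\]
The first term on the right is independent of $\lambda$. Hence
\[
\limsup_{\lambda\to\infty}\int_D\big(H+(\mE-E)\big)\leq\int_D\delta .
\]
Both $H$ and $\mE-E$ are non-negative. Letting $\delta\to0$, and choosing $\lambda$ large for each $\delta$, we get a sequence of maps for which $H\to0$ and $\mE\to E$ in $L^1(D)$. Now pass to the limit in Lemma \ref{linear}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $G$ be $\epsilon$ plus the convolution of $E$ with a mollifier of radius $\epsilon$. Then $G$ is smooth and $G>T$. It satisfies \eqref{weakineq} at every point and for all $\xi_\pm$, because that inequality has constant coefficients. At a given point choose $\xi_\pm=G_{\bar z}/(G\pm T)$. This yields
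\[
G_{z\bar z}\geq\Big(\frac1{G+T}+\frac1{G-T}\Big)|G_z|^2=\frac{2G}{G^2-T^2}\,|G_z|^2 .
\]
Since $F_T'(s)=(s^2-T^2)^{-1}$, this says that $F_T(G)$ is subharmonic.

As $\epsilon\to0$, the subharmonic functions $\max(F_T(G),-k)$ converge locally uniformly to $\max(F_T(E),-k)$. The latter decrease to $F_T(E)$ as $k\to\infty$. So $F_T(E)$ is subharmonic on every disk. The last assertion is the case $\Omega=0$.
\end{proof}

\begin{rem}
Theorem \ref{A} contains Krushkal's theorem \cite{Krushkal} that $\log\tanh d$ is plurisubharmonic, where $d=d(y,z)$ is the Teichm\"uller distance from a fixed $y\in\mT$. Indeed, let $h$ range over the smooth non-positively curved conformal metrics of area one on $\mX_y$, so that $T=1$. The Teichm\"uller map $\mX_z\to\mX_y$ has energy $\cosh2d$ for every $h$. It minimizes energy for the flat metric $|\phi|$ of its terminal differential \cite{Kuwert}. If $\Phi$ is the hyperbolic metric, then $(|\phi|^2+\epsilon\Phi^2)^{1/2}$ is smooth, is non-positively curved, and decreases to $|\phi|$. Hence $\sup_hE_h=\cosh2d$, and $\log\tanh d=\sup_hF_1(E_h)$.
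\end{rem}

\section{Energy functions for negatively curved targets}\label{sec3}

We work under the hypotheses of Theorem \ref{B}. Define an operator on $\wedge^2TN$ by $P=\mathrm{Id}$ in case (a), and by $P=-\mathcal R/\Lambda$ in case (b). The curvature operator of a symmetric space of non-compact type is parallel and non-positive. So in both cases $P$ is parallel and invariant, $0\leq P\leq1$, and $\Lambda\geq\kappa$. With $|\psi|_P^2=\la P\psi,\bar\psi\ra$ we have
\begin{equation}\label{P}
-R(X,Y,\bar X,\bar Y)\geq\Lambda|X\wedge Y|_P^2,\qquad\Lambda|X\wedge\bar X|_P^2\geq\kappa|X\wedge\bar X|^2 .
\end{equation}
The second inequality holds because $\ii X\wedge\bar X$ is real and decomposable.

Let $u$ be an equivariant harmonic map on $\mX_{z_0}$ which has rank two at some point. All integrals in this section are over $\mX_{z_0}$. Put
\[
e=|u_v|^2,\quad q=\la u_v,u_v\ra,\quad\nu=e-\frac{|q|^2}e,\quad I=\int\nu\,dA,\quad M=\frac{4\pi(g-1)}\kappa .
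\]
Then $E(z_0)=\int e\,dA$, $\Area(u)=\int\sqrt{e\nu}\,dA$, and $I>0$. The equation $\n_{\bar v}u_v=0$ says that $u_v\,dv$ is a holomorphic section. So $q\,dv^2$ is holomorphic, and near a zero we can write $u_v=v^k\zeta$ with $\zeta$ smooth and non-vanishing. Consequently
\[
\psi=e^{-1}\,u_{\bar v}\wedge u_v
\]
is a globally defined smooth section, and $e|\psi|^2=\nu$.

\subsection{The gain from the curvature term}

\begin{lemma}\label{bochner}
Away from the zeros of $e$ we have $(\log e)_{v\bar v}\geq\kappa\nu$. Moreover,
\[
\kappa I\leq\int\big(|\n_{\bar v}\psi|^2+\Lambda e|\psi|_P^2\big)dA\leq\kappa M .
\]
\end{lemma}

\begin{proof}
Let $\beta=\n_vu_v-(e_v/e)u_v$, the part of $\n_vu_v$ orthogonal to $u_v$. Harmonicity gives $\n_{\bar v}\psi=e^{-1}\bar\beta\wedge u_v$ and $\n_{\bar v}\n_vu_v=R(u_{\bar v},u_v)u_v$. Using \eqref{P}, we get
\[
(\log e)_{v\bar v}=\frac{|\beta|^2-R(u_{\bar v},u_v,u_v,u_{\bar v})}e\geq|\n_{\bar v}\psi|^2+\Lambda e|\psi|_P^2\geq\kappa\nu .
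\]
By the Poincar\'e--Lelong formula, the integral of the left side is $2\pi(2g-2-m)\leq\kappa M$, where $m$ is the number of zeros of $u_v$ with multiplicity.
\end{proof}

\begin{thm}\label{gain}
The function $E$ is smooth near $z_0$, and at $z_0$
\[
2|E_z|^2\leq\Big(E-\frac{\kappa I^2}{\Lambda M}\Big)E_{z\bar z}.
\]
\end{thm}

\begin{proof}
A null vector $V$ of the Hessian of the energy at $u$ is parallel and satisfies $V\wedge du=0$. It vanishes at a point of rank two, and hence everywhere. By (H4) and (H1), $E$ is smooth near $z_0$ and \eqref{curves} holds. In particular
\begin{equation}\label{levi}
\frac12E_{z\bar z}\geq\int\big(|\eta|^2+\Lambda|u_v\wedge W|_P^2\big)dA .
\end{equation}

Define a smooth vector-valued form $\sigma\,dv$ by $\la\sigma,Y\ra=\la P\psi,u_v\wedge Y\ra$ for all $Y$. Then
\[
\la\sigma,u_v\ra=0,\qquad\la\sigma,u_{\bar v}\ra=e|\psi|_P^2,\qquad|\sigma|^2\leq e|P\psi|^2\leq e|\psi|_P^2 .
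\]
The first relation gives $\la\sigma,\eta\ra=\la\sigma,\n_{\bar v}W\ra$. Apply Stokes' theorem to $\la\sigma,W\ra dv$. Since $P$ is parallel and $\n_{\bar v}u_v=0$, we obtain
\[
\int\la\sigma,\eta\ra\,dA=-\int\la P\n_{\bar v}\psi,u_v\wedge W\ra\,dA .
\]
Hence, for every real $t$,
\[
E_z=\int\big(\la u_v-t\sigma,\eta\ra-t\la P\n_{\bar v}\psi,u_v\wedge W\ra\big)dA .
\]
Put $I_P=\int e|\psi|_P^2\,dA$. The Cauchy--Schwarz inequality, \eqref{levi} and Lemma \ref{bochner} give
\[
2|E_z|^2\leq E_{z\bar z}\int\Big(|u_v-t\sigma|^2+\frac{t^2}\Lambda|\n_{\bar v}\psi|^2\Big)dA\leq E_{z\bar z}\Big(E-2tI_P+t^2\,\frac{\kappa M}\Lambda\Big).
\]
Take $t=\Lambda I_P/(\kappa M)$, and use $\Lambda I_P\geq\kappa I$, which follows from \eqref{P}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Bcor}]
Only the curvature along the image of $u$ was used above. There $\KC\leq-\kappa$ for some $\kappa>0$, by compactness. Since $q$ has a zero and $e$ has none, $u$ has rank two somewhere. So Theorem \ref{gain} applies.

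If $E_{z\bar z}=0$, then \eqref{levi} gives $W=fu_v$ for a smooth vector field $f\p_v$, and $0=\eta=(f_{\bar v}-\mu)u_v$. As in \cite{Toledo}, this contradicts the non-vanishing of the class of $\mu$. Thus $E_{z\bar z}>0$, and Theorem \ref{gain} gives $2|E_z|^2<EE_{z\bar z}$.
\end{proof}

\subsection{A uniform lower bound for the gain}
The obvious estimate $I\geq\Area(u)^2/E$ degenerates at high energy. The next lemma removes the dependence on $E$.

\begin{lemma}\label{area}
We have $\Area(u)^2\leq12MI$.
\end{lemma}

\begin{proof}
If $q\equiv0$, then $\Area(u)=I\leq M$ and we are done. Otherwise let $Q$ be the zero set of $q$. Consider the flat cone metric $2|q||dv|^2$. Its area form is $dm=|q|\,dA$ and its Laplacian is $\Delta=2|q|^{-1}\p_v\p_{\bar v}$. Let $r$ be the distance to $Q$ in this metric.

We need two facts about $r$. A shortest path from a point $x\notin Q$ to $Q$ is a straight segment. So in a flat chart $y$ near $x$ we have $r\leq|y-y_0|$, with equality at $x$, where $y_0$ is the developed endpoint of the segment. Thus $r^2-|y|^2$ has a local affine upper support at every point, and it is concave. Together with $|\n r|\leq1$ this gives the first fact:
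\begin{equation}\label{dist}
\Delta r^2\leq4,\qquad\Delta r^4\leq16r^2\qquad\text{as distributions outside }Q .
\end{equation}
A zero of order $l$ has cone angle $(l+2)\pi\leq3\pi l$. So the cone angles add up to at most $12\pi(g-1)=3\kappa M$. Put $p=(1+\kappa r^2/2)^2$. Polar coordinates about the points of $Q$ give the second fact:
\begin{equation}\label{vol}
\int\frac{dm}p\leq3\kappa M\int_0^\infty\frac{r\,dr}{(1+\kappa r^2/2)^2}=3M .
\end{equation}

The function $\varphi=\log(e/|q|)$ is smooth and non-negative outside $Q$, and $\nu=2|q|\sinh\varphi$. By Lemma \ref{bochner},
\[
\Delta\varphi\,dm\geq2\kappa\nu\,dA,\qquad\varphi\,dm\leq\tfrac12\nu\,dA .
\]
Near a point of $Q$, $\varphi$ is a multiple of $\log|v|$ plus a smooth function. So $\varphi=O(|\log r|)$ and $|\n\varphi|=O(1/r)$ there. For $k=2,4$, the boundary terms in Green's formula for $r^k$ and $\varphi$ on $\{r>\epsilon\}$ are therefore $O(\epsilon^k|\log\epsilon|)$. Writing $I_k=\int r^k\nu\,dA$ and using \eqref{dist}, we obtain
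\[
2\kappa I_k\leq\int r^k\Delta\varphi\,dm\leq k^2\int r^{k-2}\varphi\,dm\leq\frac{k^2}2I_{k-2}.
\]
Hence $\kappa I_2\leq I$ and $\kappa^2I_4\leq4I$, so that $\int p\nu\,dA\leq3I$.

On the other hand $e\leq\nu+|q|$. By \eqref{vol} and $I\leq M$ we get $\int(e/p)\,dA\leq4M$. Therefore
\[
\Area(u)^2\leq\int p\nu\,dA\cdot\int\frac ep\,dA\leq12MI .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If $A=0$, then $c=0$ and Theorem \ref{A} applies. Assume that $A>0$.

Every equivariant $C^1$ map $f$ has $\Area(f)\geq A$. Indeed, there are smooth metrics $g'\geq f^*h$ on $\Sigma$ with area arbitrarily close to $\Area(f)$, and the energy of $f$ with respect to $g'$ is at most the area of $g'$.

Suppose that $\rho$ fixed a point at infinity. The unit speed flow towards this point is $C^1$ and commutes with $\rho$. In time $t$ it multiplies areas by at most $\exp(-\sqrt\kappa\,t)$ \cite{HI}. Composing $f$ with the flow would give $A=0$. So by (H3) a harmonic map $u$ exists on every fiber. It has rank two somewhere, because $\Area(u)\geq A>0$.

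Lemma \ref{area} now gives $I\geq A^2/(12M)$, and hence
\[
\frac{\kappa I^2}{\Lambda M}\geq\frac{\kappa A^4}{144\Lambda M^3}=c .
\]
It also gives $A^2\leq12M^2$, so $c\leq A/\sqrt{12}<A$. By Theorem \ref{gain}, $2|E_z|^2\leq(E-c)E_{z\bar z}$ on every disk. This is the superharmonicity of $(E-c)^{-1}$.
\end{proof}

\section{Energy functions for surfaces with arbitrary metrics}\label{sec4}

In this section we prove Theorem \ref{C}. By lifting homotopies we may assume that $Y=\Sigma$ and $u_0=\mathrm{id}$. Jost and Schoen \cite{JS} proved that every diffeomorphism between closed Riemannian surfaces is homotopic to a harmonic diffeomorphism. Let $u:\mX_{z_0}\to(\Sigma,h)$ be any harmonic diffeomorphism in our class, and use it to identify the two surfaces. Then
\[
h=q\,dv^2+2e|dv|^2+\bar q\,d\bar v^2,\qquad e>|q|,
\]
with $q\,dv^2$ holomorphic. Put $\|q\|=\int|q|\,dA$. We need the following quantitative form of the splitting of Coron and H\'elein \cite{CH}.

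\begin{lemma}\label{split}
For every $\delta>0$ we can write $h=h_1+h_2$, where $h_1$ is a smooth metric of non-positive curvature, $h_2$ is a smooth conformal metric on $\mX_{z_0}$, and the identity $\mX_{z_0}\to(\Sigma,h_1)$ is harmonic with energy at most $\|q\|+\delta$.
\end{lemma}

\begin{proof}
If $q\equiv0$, let $h_1$ be a small multiple of the hyperbolic metric of $\mX_{z_0}$.

Otherwise choose disjoint coordinate disks about the zeros of $q$ in which $q=v^l$. Let $\chi$ be a smooth convex function with $\chi(s)=0$ for $s\leq-1$ and $\chi(s)=s$ for $s\geq1$. For small $\epsilon>0$ put
\[
w=\epsilon+\chi\big(\log(\epsilon/|v|^l)\big)\ \text{ on the disks},\qquad w=\epsilon\ \text{ elsewhere}.
\]
Away from the zeros, $w$ is smooth, positive and subharmonic. Let $e_1=|q|\cosh w$. Near a zero, $e_1=\frac12(b+|v|^{2l}/b)$ with $b=\epsilon\exp\epsilon$. So $e_1$ is smooth and $e_1>|q|$ everywhere. Where $w\neq\epsilon$, both $e_1$ and $|q|$ are $O(\epsilon)$. Thus $e_1\to|q|$ uniformly as $\epsilon\to0$. For small $\epsilon$ we therefore have $e_1<e$ and $\int e_1\,dA\leq\|q\|+\delta$. Set
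\[
h_1=q\,dv^2+2e_1|dv|^2+\bar q\,d\bar v^2,\qquad h_2=2(e-e_1)|dv|^2 .
\]

In a coordinate $v=x+\ii y$ with $q=1$ we have $h_1=4\cosh^2(w/2)\,dx^2+4\sinh^2(w/2)\,dy^2$. The curvature of this metric is $-(w_{xx}+w_{yy})/(4\sinh w)\leq0$. Finally, with respect to $h_1$ we have $0=q_{\bar v}=2\la\n_{\bar v}u_v,u_v\ra$. The vector $\n_{\bar v}u_v$ is real and $du$ is surjective, so $\n_{\bar v}u_v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\hat E$ be the energy function of the target $(\Sigma,h_1)$. The energy of a map is additive in the target metric, and the $h_2$-energy of a map of degree one is at least $\Area(h_2)$. Hence
\begin{equation}\label{support}
E(z)\geq\hat E(z)+\Area(h_2)\qquad\text{for all }z\in\mT .
\end{equation}
At $z_0$ the map $u$ minimizes the $h_1$-energy by (H1), and it is conformal for $h_2$. So equality holds at $z_0$, and $u$ minimizes the $h$-energy. This applies to every harmonic diffeomorphism in the class.

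By the Gauss--Bonnet theorem, $h_1$ has negative curvature on a non-empty open set $U$. As in the proof of Theorem \ref{gain}, the Hessian of the $h_1$-energy at $u$ is positive definite. The Hessian of the $h_2$-energy is non-negative. So (H4) applies both to $h_1$ and to $h$. The resulting harmonic maps are diffeomorphisms for $z$ near $z_0$, and hence they are minimizers. Thus $E$ and $\hat E$ are smooth near $z_0$. By \eqref{support},
\[
E_z=\hat E_z,\qquad E_{z\bar z}\geq\hat E_{z\bar z}\qquad\text{at }z_0 .
\]

For a surface $\KC$ is the Gaussian curvature. So \eqref{curves} and the Cauchy--Schwarz inequality give $2|\hat E_z|^2\leq\hat E\hat E_{z\bar z}$. Since $\hat E(z_0)\leq\|q\|+\delta$ and $\delta$ is arbitrary,
\[
2|E_z|^2\leq\|q\|\,E_{z\bar z}.
\]
We have $A=\int\sqrt{e^2-|q|^2}\,dA$, so Minkowski's inequality gives $\|q\|^2+A^2\leq E^2$. This proves the stated inequality.

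Suppose that $\hat E_{z\bar z}(z_0)=0$. By \eqref{curves} for $h_1$, we have $\eta=0$ everywhere and $u_v\wedge W=0$ on $U$. Since $\n_{\bar v}(u_v\wedge W)=u_v\wedge\eta=0$, the section $u_v\wedge W$ is holomorphic, so it vanishes identically. Then $W=fu_v$ and $\mu=f_{\bar v}$, a contradiction. Therefore $E_{z\bar z}>0$. As $A>0$, it follows that $2|E_z|^2<EE_{z\bar z}$.
\end{proof}

\section{Optimality}\label{sec5}

\begin{proof}[Proof of Theorem \ref{D}]
(i) Let $\ell>0$ be the translation length of $\rho(\alpha)$. Take a Jenkins--Strebel differential with a single cylinder, whose core is $\alpha$ \cite{Strebel}. Its Teichm\"uller disk is a holomorphic map from the upper half-plane to $\mT$, such that the surface at $t$ contains a flat cylinder with core $\alpha$, circumference $1$ and height $\operatorname{Im}t$. Each circle of the cylinder is mapped to a path of length at least $\ell$. Hence
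\[
E(t)\geq\tfrac12\ell^2\operatorname{Im}t ;
\]
see \cite{KWZ2} for exact asymptotics in the case of hyperbolic surface targets. So $(E-b)^{-p}=O(y^{-p})$ at $t=\ii y$, as $y\to\infty$.

By the minimum principle, a positive superharmonic function on the half-plane dominates a positive multiple of $\log|(t+\ii)/(t-\ii)|$ outside a neighborhood of $\ii$. At $t=\ii y$ this logarithm is asymptotic to $2/y$. For $p>1$ the two estimates are incompatible.

(ii) Let $f:\mX_{z_0}\to\mathbb C/L$ be a holomorphic branched covering of a flat torus, scaled so that $\Area(f)=T$. Let $\Omega$ be the area form. Consider the Teichm\"uller disk of $(df)^2$. On the surface with parameter $t$, $|t|<1$, the form $d\zeta=df+t\,d\bar f$ is holomorphic. Since $df=(d\zeta-t\,d\bar\zeta)/(1-|t|^2)$, the map $f$ is harmonic on this surface, and $E''/E'=|t|^2$. Thus
\[
E=T\,\frac{1+|t|^2}{1-|t|^2},\qquad F_T(E)=\frac1T\log|t| .
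\]
A radial subharmonic function on the disk is a convex non-decreasing function of $\log|t|$. This proves the first claim. We also have $2|E_t|^2=(E-T^2/E)E_{t\bar t}$, which exceeds $(E-b)E_{t\bar t}$ when $E>T^2/b$. This proves the second.

(iii) Let $(S,h)$ be a smooth compact quotient of the complex hyperbolic plane, with sectional curvature in $[-4,-1]$. It is a projective surface. A general pencil of hyperplane sections contains a holomorphic family of distinct smooth connected curves $C_t$, $|t|<1$. They have a common genus $g\geq2$ and a common area $a$. They define a holomorphic disk in $\mT$ and a homotopy class of maps $\Sigma\to S$. By the Lefschetz theorem this class is surjective on fundamental groups. So for any negatively curved metric on $S$, its harmonic representatives are unique \cite{Hartman}.

Choose a smooth function $\chi\geq0$ on $S$ which vanishes near $C_0$ but not identically on $C_{1/2}$. For small $s>0$, the metric $(1-s\chi)h$ has sectional curvature in $[-4-\epsilon,-1+\epsilon]$. Let $E$ be its energy function. The inclusion of $C_0$ is still harmonic, so $E(0)=a$ by (H1). Using the inclusion of $C_t$ as a competitor, we get
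\[
E(t)\leq a-s\int_{C_t}\chi\leq a,\qquad E(1/2)<a .
\]
So every strictly increasing function of $E$ is non-constant on this disk and has an interior maximum. It cannot be subharmonic.
\end{proof}

\end{document}
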